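# A short proof of asymptotic stability of ground states for NLS systems with unitary symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comech and Cuccagna proved asymptotic stability in $H^1(\mathbb R^3)$ of the ground states of a Schrödinger system with non-commutative symmetry and any number of internal modes. We give a short proof. The Fermi golden rule is used as a lower bound for the energy of the radiation, and orbital stability supplies the upper bound. No damping equation for the internal modes is then needed, nor canonical coordinates, nor decay estimates for the linearized flow.

## 1. The result

### Setting

The system in [CC] is $\mathrm i\sigma_3\dot u+\Delta u-\beta(|u|^2)u=0$, with $x\in\mathbb R^3$ and $u\in\mathbb C^2$. Conjugating the second component removes $\sigma_3$. We allow $n\ge1$ components, identify $\mathbb C^n$ with $\mathbb R^{2n}$, and write $J$ for multiplication by $-\mathrm i$. The equation becomes

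$$\dot u=X(u):=J(-\Delta u+f(u)),\qquad f(u)=\beta(|u|^2)u. \tag{1}$$

The letter $i$ denotes the imaginary unit of the complexified space. The real $L^2$ product is $\langle\cdot,\cdot\rangle$, and $(\cdot,\cdot)$ is its Hermitian extension. Equation (1) is invariant under $\mathbf G=\mathbb R^3\times U(n)$. The Lie algebra $\mathfrak g$ consists of the operators $y\cdot\nabla+B$ with $y\in\mathbb R^3$ and $B\in\mathfrak u(n)$.

As in [CC], assume:

* **(H1)** $\beta\in C^\infty(\mathbb R,\mathbb R)$ and $\beta(0)=0$.
* **(H2)** For some $\alpha\in(1,5)$ and all $k\ge0$, $|\partial_s^k\beta(s^2)|\le C_k|s|^{\alpha-k-1}$ for $|s|\ge1$.
* **(H3)** For $\omega$ in an open interval of $(0,\infty)$ there is a smooth family of positive radial Schwartz solutions of $-\Delta\varphi_\omega+\omega\varphi_\omega+\beta(\varphi_\omega^2)\varphi_\omega=0$.
* **(H4)** $\partial_\omega\|\varphi_\omega\|_2^2>0$.
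* **(H5)** The operator $-\Delta+\omega+\beta(\varphi_\omega^2)+2\beta'(\varphi_\omega^2)\varphi_\omega^2$ has one negative eigenvalue, and its kernel is spanned by the $\partial_j\varphi_\omega$.

For $p=(\omega,v)$ put

$$\phi_p=e^{-Jv\cdot x/2}\varphi_\omega\vec e_1,\qquad a_p=-(\omega+|v|^2/4)J-v\cdot\nabla\in\mathfrak g .$$

Then $X(\phi_p)=a_p\phi_p$, and $\psi_p(t)=e^{ta_p}\phi_p$ is the solitary wave. Fix $p_*=(\omega_*,0)$ and set

$$\phi=\phi_{p_*},\quad a_*=a_{p_*},\quad V=Df(\phi),\quad L=-\Delta+\omega_*+V,\quad \mathcal H=JL .$$

Here $V$ is a symmetric matrix of Schwartz functions. The remaining hypotheses are:

* **(S)** The nonzero eigenvalues of $\mathcal H$ are semisimple. Counted with multiplicity, they are $\pm i\lambda_1,\dots,\pm i\lambda_d$ with $0<\lambda_j<\omega_*$. The equations $\mathcal Hw=\pm i\omega_*w$ have no nonzero solution with $\langle x\rangle w\in L^\infty$.
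* **(T)** $\lambda\cdot\mu\ne\omega_*$ for all $\mu\in\mathbb N_0^d$.
* **(FGR)** The Fermi golden rule, stated in Section 3.

**Theorem 1.** *Under these hypotheses there are $\epsilon_0,C>0$ such that the following holds. If*
$$\epsilon:=\inf_{g\in\mathbf G}\|u_0-g\phi\|_{H^1}<\epsilon_0,$$
*then the solution of (1) with $u(0)=u_0$ exists for all $t\ge0$. There are $p_+$, $u_+\in H^1$ and $g\in C^1([0,\infty);\mathbf G)$ with $|p_+-p_*|+\|u_+\|_{H^1}\le C\epsilon$ and*
$$\lim_{t\to\infty}\|u(t)-g(t)\psi_{p_+}(t)-e^{-tJ\Delta}u_+\|_{H^1}=0 .$$

**Proposition 2.** *For $n=2$, hypothesis (H9) of [CC] implies (FGR).*

Together these give Theorem 1.1 of [CC]. Indeed, (S) is their (H6)–(H7). After conjugation of the second component, their $\mathbb T\times SU(2)$ acts through the double cover of $U(2)$, so the path $g$ lifts. The free flow in the original variables is $e^{\mathrm i\sigma_3t\Delta}$; the opposite sign in their statement is a misprint.

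Condition (T) is tacit in the arXiv version of [CC], whose numbering we follow. It is used in their Section 11, for example in the step "$|\alpha|\ge\mathbf N+1$, hence $\alpha\cdot\mathbf e>\omega^1$". Without it, (H9) can be vacuous, as it is for a single frequency $\omega_*/2$. It is explicit in [Ba, (H4)] and [CM, (H6)]. We claim nothing when it fails.

### Previous work and what is new

The nonlinear Fermi golden rule goes back to Sigal [Si], Buslaev–Perelman [BP] and Soffer–Weinstein [SW]. The scalar theorem with arbitrarily many internal modes is due to Cuccagna [Cu1, Cu2] and Bambusi [Ba]. Their proofs, and that of [CC], use a Darboux theorem and Birkhoff normal forms.

The simplest earlier proof I know is that of Cuccagna and Maeda [CM], which replaces normal forms by a *refined profile*. It treats the scalar equation. It assumes smooth eigenvalue branches, a non-resonance condition between the frequencies, and a golden rule in the stronger form of linear independence. Its profile is corrected so as to satisfy symplectic orthogonality conditions.

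These proofs obtain dissipation in the dynamics of the internal modes, and rely on dispersive estimates for $e^{t\mathcal H}$. The new step here, in Section 6, replaces that argument. It uses only that the resonant monomials oscillate at approximately the expected frequencies. This has the following consequences.

1. No symplectic structure has to be preserved. We use one fixed linear orthogonality condition, and the non-commutativity of $\mathbf G$ plays no role.
2. The profile comes from a single surjectivity statement. Multiple eigenvalues need no separate treatment.
3. The only dispersive information needed about $\mathcal H$ is the limiting absorption principle, which we prove.
4. The proof covers every $n$. It does not use the non-resonance hypothesis (H8) of [CC]. In the scalar case, [Ba] also does without that hypothesis.

I take the refined profile from [CM], and the perturbation argument of Lemma 5 from Beceanu [Be]. Deducing relaxation from the finiteness of the radiated energy is in the spirit of Komech, Spohn and Kunze [KSK].

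The proof of Theorem 1 uses no result of [CC]. Their coordinates appear only in Section 8, because (H9) is defined in terms of them.

## 2. Standard facts

Let $\mathcal X^k=\langle x\rangle^{-2}H^k$, $L^2_+=\mathcal X^0$ and $L^2_-=\langle x\rangle^2L^2$. Then $L^2_+\subset L^1\cap L^2$, $\mathcal X^1\subset W^{1,6/5}$, and $L^r\subset L^2_-$ for $2\le r\le\infty$. We write $L^2E$ for $L^2(0,T;E)$. Constants never depend on $T$. Put $\mathcal H_0=J(-\Delta+\omega_*)$.

We use four classical results.

**(F1) Local theory** [Ca, Ch. 4]. For $u_0\in H^1$, equation (1) has a unique maximal solution in $CH^1\cap C^1H^{-1}\cap L^2_{\rm loc}W^{1,6}$. It conserves mass, momentum and energy. It is global if its $H^1$ norm stays bounded.

**(F2) Endpoint Strichartz estimate** [KT]. If $\dot w=-J\Delta w+S$, then
$$\|w\|_{L^\infty L^2\cap L^2L^6}\lesssim\|w(0)\|_2+\|S\|_{L^2L^{6/5}}.$$

**(F3) Free resolvent** [A, JK]. The operator $(-\Delta-\zeta)^{-1}:L^2_+\to L^2_-$ is compact, is norm continuous up to the real axis from either side, and tends to $0$ as $|\zeta|\to\infty$. Since $\mathcal H_0=\pm i(-\Delta+\omega_*)$ where $J=\pm i$, the same holds for $\mathcal R_0(\zeta)=(\zeta-\mathcal H_0)^{-1}$ on $\operatorname{Re}\zeta\ge0$.

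**(F4) Kernel and coercivity** [W, GSS]. We have $\ker L=\mathfrak g\phi$. The generalized kernel of $\mathcal H$ is $\mathfrak g\phi\oplus\operatorname{Ran}\partial_p\phi_p|_{p_*}$. If $w$ is orthogonal to $\phi$ and to $\ker L$, then $\langle Lw,w\rangle\gtrsim\|w\|_{H^1}^2$.

On the first complex component, (F4) is the usual scalar consequence of (H4)–(H5). On the other components $L=-\Delta+\omega_*+\beta(\varphi_{\omega_*}^2)$. This commutes with $J$ and has the positive ground state $\varphi_{\omega_*}$ with eigenvalue $0$, which gives (F4) there.

Since $\phi\perp\ker L$, it follows that on any fixed closed complement of $\mathfrak g\phi$ in $H^1$,

$$\|w\|_{H^1}^2\lesssim\langle Lw,w\rangle+C\langle w,\phi\rangle^2. \tag{2}$$

By Weyl's theorem, the spectrum of $\mathcal H$ outside $\{i\tau:|\tau|\ge\omega_*\}$ consists of eigenvalues of finite multiplicity. Let $P_d$ be the Riesz projection onto all of them, and let $P_c=1-P_d$. Fix linearly independent $\xi_j$ with $\mathcal H\xi_j=i\lambda_j\xi_j$.

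For $|\tau|<\omega_*$, the equation $(\mathcal H-i\tau)\psi=r$ reads

$$\psi=(\mathcal H_0-i\tau)^{-1}(r-JV\psi), \tag{3}$$

with a smooth Fourier multiplier of order $-2$. So $\psi\in H^2$ and $r\in\mathcal X^2$ imply $\psi\in\mathcal X^4$. Iterating (3) and its analogue for $\mathcal H^*$ shows that $P_d$ has a Schwartz integral kernel.

## 3. Profiles and the golden rule

Let $z\in\mathbb C^d$. The *frequency* of the monomial $z^\mu\bar z^\nu$ is $\lambda\cdot(\mu-\nu)$. Call the monomial *low* if $\lambda\cdot\mu<\omega_*$ and $\lambda\cdot\nu<\omega_*$.

Let $M$ be the set of minimal elements of $\{\mu\in\mathbb N_0^d:\lambda\cdot\mu>\omega_*\}$ for the componentwise order. Put
$$Z=(z^\mu)_{\mu\in M},\qquad \mathcal K=\{\lambda\cdot\mu:\mu\in M\}.$$
Let $N$ be the largest integer with $N\min_j\lambda_j<\omega_*$. Low monomials have degree at most $2N$. By (T), $2\le|\mu|\le N+1$ for $\mu\in M$, and:

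> $(\ast)$ A monomial that is not low either equals $z^\mu$ or $\bar z^\mu$ with $\mu\in M$, or is $O(|z||Z|)$ for small $z$. In particular $|z|^{2N+1}\lesssim|z||Z|$.

If $d=0$, all terms involving $z$ below are absent and (FGR) is void.

Write $q=(p,z)$ and $q_*=(p_*,0)$.

**Definition.** A *profile* is a triple
$$\Phi(q)\in\mathcal X^4,\qquad a(q)\in\mathfrak g,\qquad Y(q)=(Y^p,Y^z)\in\mathbb R^4\times\mathbb C^d$$
of polynomials of degree at most $2N$ in $(z,\bar z)$, with coefficients smooth in $p$ near $p_*$, such that:

* **(P1)** At $z=0$, $(\Phi,a,Y)=(\phi_p,a_p,0)$. At $p=p_*$, the linear parts of $\Phi$ and $Y^z$ are $\sum_j(z_j\xi_j+\bar z_j\bar\xi_j)$ and $i\lambda z:=(i\lambda_jz_j)_j$.
* **(P2)** The $j$-th component of $Y^z$ contains only monomials of frequency $\lambda_j$.
* **(P3)** For each $p$, the Taylor expansion in $z$ of the error $\mathcal E=X(\Phi)-a\Phi-D\Phi\,Y$ contains no low monomial.

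A *frozen profile* is such a triple defined only at $p=p_*$, with $Y^p=0$. Its error involves no $p$-derivative, so (P3) makes sense for it.

**Lemma 3.** *Profiles exist. Every frozen profile is the restriction of a profile to $p=p_*$.*

*Proof.* The map $X:\mathcal X^4\to\mathcal X^2$ is smooth. We construct the homogeneous parts $x_k=(\Phi_k,a_k,Y_k)$, subject to (P2), by induction on $k=1,\dots,2N$. For $k\ge2$, the part of $\mathcal E$ of degree $k$ is

$$(DX(\phi_p)-a_p)\Phi_k-D_z\Phi_k\,Y_1^z-a_k\phi_p-\partial_p\phi_p\,Y_k^p-D_z\Phi_1\,Y_k^z$$

plus terms already determined. For $k=1$ it is the same expression, with $D_z\Phi_1Y_1^z$ counted once. Let $E_k(p,x_k)$ be the sum of its low terms. We must solve $E_k=0$.

At $p_*$, the linear parts in (P1), with $a_1=0$ and $Y_1^p=0$, solve $E_1=0$. For every $k\ge1$, the derivative $D_{x_k}E_k$ at $p_*$, with these $\Phi_1$ and $Y_1^z$, is the low part of

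$$(\Psi,b,W)\mapsto\mathcal H\Psi-D_z\Psi\,(i\lambda z)-b\phi-D\Phi(q_*)W .$$

This map is onto. To see this, note that the target is spanned by terms $\operatorname{Re}(z^\mu\bar z^\nu r)$, with $r$ in the complexified $\mathcal X^2$ and frequency $\tau\in[0,\omega_*)$. Write
$$r=(\mathcal H-i\tau)\psi+r',$$
where $r'$ lies in the generalized eigenspace of $i\tau$, which may be trivial. By (3), $\psi\in\mathcal X^4$, and $\Psi=\operatorname{Re}(z^\mu\bar z^\nu\psi)$ produces the first term. If $\tau=0$, the second term is produced by $b$ and $W^p$, by (F4). If $\tau>0$, then $r'$ is a combination of the $\xi_j$ with $\lambda_j=\tau$. It is produced by multiples of $z^\mu\bar z^\nu$ in those components of $W^z$, as (P2) allows.

For $k\ge2$ the map $E_k(p_*,\cdot)$ is affine, so it has a zero. For every $k$, the implicit function theorem extends a zero at $p_*$ smoothly to nearby $p$. This proves existence.

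Given a frozen profile, choose its part of degree $k$ as the zero at $p_*$. It is a zero because the $p$-derivatives of the earlier $\Phi_j$ occur only multiplied by parts of $Y^p$, which vanish at $p_*$. ∎

Given a profile, let $G_\mu$ be the coefficient of $z^\mu$ in $P_c\mathcal E(p_*,z)$, for $\mu\in M$. Put

$$F_\kappa=\sum_{\mu\in M,\ \lambda\cdot\mu=\kappa}z^\mu G_\mu,\qquad F=\sum_{\kappa\in\mathcal K}(F_\kappa+\bar F_\kappa).$$

Taylor's formula, (P3) and $(\ast)$ give

$$\|\mathcal E\|_{\mathcal X^2}\lesssim|Z|,\qquad\|P_c\mathcal E-F\|_{\mathcal X^2}\lesssim|q-q_*||Z|. \tag{4}$$

For $G=P_cG$ in the complexified $\mathcal X^2$ and $\tau\in\mathbb R$, define the Hermitian form

$$\Gamma_\tau(G)=\operatorname{Re}\big((i\tau+0-\mathcal H)^{-1}G,\,LG\big).$$

By Lemma 4 below, it is well defined, bounded and continuous in $\tau$. Also $\Gamma_{-\tau}(\bar G)=\Gamma_\tau(G)$.

> **(FGR)** For some profile and some $c>0$, $\ \sum_{\kappa\in\mathcal K}\Gamma_\kappa(F_\kappa(z))\ge c|Z|^2$ for all small $z$.

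For example, if all $2\lambda_j>\omega_*$, one may take for $G_\mu$ the coefficient of $z^\mu$ in $\frac12P_cJD^2f(\phi)(z\cdot\xi,z\cdot\xi)$. From now on we fix a profile satisfying (FGR).

## 4. A linear estimate

Set $\mathcal H'=\mathcal HP_c-P_d$, which agrees with $\mathcal H$ on $\operatorname{Ran}P_c$. The operator $V'=\mathcal H'-\mathcal H_0=JV-(\mathcal H+1)P_d$ is bounded from $L^2_-$ to $L^2_+$.

**Lemma 4.** *The resolvent $\mathcal R(\zeta)=(\zeta-\mathcal H')^{-1}:L^2_+\to L^2_-$ extends from $\operatorname{Re}\zeta>0$ to a bounded continuous function on $\operatorname{Re}\zeta\ge0$.*

*Proof.* We follow Agmon's argument [A]. The spectrum of $\mathcal H'$ in this half-plane lies in $\{i\tau:|\tau|\ge\omega_*\}$, and
$$\mathcal R(\zeta)=(1-\mathcal R_0(\zeta)JV)^{-1}\mathcal R_0(\zeta)P_c+(\zeta+1)^{-1}P_d .$$
By (F3) and the Fredholm alternative, it suffices to show that $w\in L^2_-$ vanishes if $w=\mathcal R_0(i\tau)JVw$ with $|\tau|\ge\omega_*$. By conjugation we may take $\tau\ge\omega_*$.

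The function $r=Vw$ satisfies $\langle x\rangle^kr\in L^2$ for all $k$. The kernel of $\mathcal R_0$ is $O(|x-y|^{-1})$. Hence $\langle x\rangle w\in L^\infty$, and $\mathcal Hw=i\tau w$. If $\tau=\omega_*$, then (S) gives $w=0$.

If $\tau>\omega_*$, decompose along $J=\pm i$:
$$w_+=-(-\Delta+\omega_*-\tau+i0)^{-1}r_+,\qquad w_-=-(-\Delta+\omega_*+\tau)^{-1}r_- .$$
Both $(w,r)=(w,Vw)$ and $(w_-,r_-)$ are real, so $\operatorname{Im}(w_+,r_+)=0$. By the Plemelj formula, the Fourier transform of $r_+$ vanishes on the sphere of radius $\sqrt{\tau-\omega_*}$. This transform is smooth, so $w\in L^2$. Again (S) gives $w=0$. ∎

Let $KF(t)=\int_0^te^{(t-s)\mathcal H'}F(s)\,ds$, where $F\in L^2L^2_+$ is extended by zero outside $[0,T]$. For large $\operatorname{Re}\zeta$, the Laplace transform of $KF$ is $\mathcal R(\zeta)$ times that of $F$. Lemma 4 and the Paley–Wiener theorem therefore give, as in Kato's smoothing theory,

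$$\|KF\|_{L^2(\mathbb R_+;L^2_-)}\lesssim\|F\|_{L^2L^2_+},\qquad\widehat{KF}(\tau)=\mathcal R(i\tau)\hat F(\tau). \tag{5}$$

Here $\hat F(\tau)=(2\pi)^{-1/2}\int e^{-i\tau t}F(t)\,dt$.

**Lemma 5.** *Let $A\in C([0,T];\mathfrak g)$ satisfy $|A|\le\delta$, with $\delta$ small. Let $w\in C([0,T];L^2)$ solve $\dot w=\mathcal H'w+Aw+F+h$, and put $D=\|w(0)\|_2+\|h\|_{L^2L^{6/5}}$. Then*
$$\|w\|_{L^2L^6}\lesssim D+\|F\|_{L^2L^2_+},\qquad\|w-KF\|_{L^2L^2_-}\lesssim D+\varpi(\delta)\|F\|_{L^2L^2_+},$$
*where $\varpi(\delta)\to0$ as $\delta\to0$.*

*Proof.* Let $\gamma(t)\in\mathbf G$ solve $\dot\gamma=A\gamma$. The group $\mathbf G$ commutes with $\mathcal H_0$ and preserves every $L^r$ norm. So the propagator of $\mathcal H_0+A(t)$ is
$$U(t,s)=\gamma(t)\gamma(s)^{-1}e^{(t-s)\mathcal H_0},$$
and it satisfies (F2). Let $K_A$ be its Duhamel operator, and $K_0$ the one for $A=0$.

For $s>0$, let $k_\delta(s)$ be the supremum of $\|(g-1)e^{s\mathcal H_0}\|_{L^2_+\to L^2_-}$ over $g\in\mathbf G$ within distance $\delta s$ of the identity. Unitarity and the free $L^1\to L^\infty$ bound give $k_\delta(s)\lesssim\langle s\rangle^{-3/2}$. For fixed $s$, the kernel of $e^{s\mathcal H_0}$ is bounded and continuous. Hence $k_\delta(s)\to0$ as $\delta\to0$, by dominated convergence in the Hilbert–Schmidt norm. Young's inequality now gives
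$$\|K_A-K_0\|_{L^2L^2_+\to L^2L^2_-}\le\varpi(\delta):=\int_0^\infty k_\delta(s)\,ds\longrightarrow0 .$$

Put $S=V'w+F$. Duhamel's formula reads $w=K_0S+y$, where
$$y=U(t,0)w(0)+K_Ah+(K_A-K_0)S .$$
Since $\mathcal H_0=\mathcal H'-V'$, we also have $K_0S=K(S-V'K_0S)=K(F+V'y)$. Thus $w-KF=y+KV'y$, and by (5)
$$\|w-KF\|_{L^2L^2_-}\lesssim D+\varpi(\delta)\big(\|w\|_{L^2L^2_-}+\|F\|_{L^2L^2_+}\big).$$
For small $\delta$, absorption gives the second estimate and $\|S\|_{L^2L^2_+}\lesssim D+\|F\|_{L^2L^2_+}$. The first estimate follows from (F2) for $U$. ∎

## 5. Modulation

Fix a complement $\mathfrak m$ of $\{b\in\mathfrak g:b\phi=0\}$ in $\mathfrak g$. For $\theta=(b,\vartheta)\in\mathfrak m\times(\mathbb R^4\times\mathbb C^d)$, put
$$\mathcal T_q\theta=b\Phi(q)+D\Phi(q)\vartheta .$$
By (F4) and (P1), $\mathcal T_{q_*}$ is an isomorphism onto the real space $\operatorname{Ran}P_d$. We seek a decomposition

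$$u=g\,(\Phi(q)+\eta),\qquad P_d\eta=0, \tag{6}$$

and write $\sigma=|q-q_*|+\|\eta\|_{H^1}$.

**Construction.** Acting by $\mathbf G$, we may assume $\|u_0-\phi\|_{H^1}=\epsilon$. Apply the implicit function theorem to $P_d(e^{-b}u_0-\Phi(q))=0$, with $b\in\mathfrak m$. This gives (6) at $t=0$, with $\sigma\lesssim\epsilon$.

For $t>0$, set $\eta=g^{-1}u-\Phi(q)$ and let $(g,q)$ solve

$$g^{-1}\dot g=a(q)+b,\qquad\dot q=Y(q)+\vartheta . \tag{7}$$

For any choice of $\theta=(b,\vartheta)$, substitution in (1) gives

$$\dot\eta=\mathcal H\eta+A\eta+Q+\mathcal E-\mathcal T_q\theta, \tag{8}$$

where
$$A=a_*-a(q)-b,\qquad Q=J\big(f(\Phi+\eta)-f(\Phi)-V\eta\big).$$

We determine $\theta$ by requiring $P_d\dot\eta=0$. This is a linear system whose matrix, $\theta\mapsto P_d(\mathcal T_q\theta+b\eta)$, is invertible for small $\sigma$. Its coefficients depend on $u$ only through pairings of $u(t)$ and $X(u(t))$ with $g$-translates of Schwartz functions. So they are continuous in $t$ and smooth in $(g,q)$. Thus (7) is an ordinary differential equation. It has a $C^1$ solution satisfying (6) as long as $u$ exists and $\sigma$ stays below a small fixed constant.

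**Orbital stability.** We have $g^{-1}u=\phi+w+O(\sigma^2)$ in $H^1$, where $w=D\Phi(q_*)(q-q_*)+\eta$. The vector $w$ lies in a fixed closed complement of $\mathfrak g\phi$, and $\|w\|_{H^1}\approx\sigma$.

The conserved functional "energy plus $\frac{\omega_*}2\|u\|_2^2$" is $C^2$ on $H^1$, with critical point $\phi$ and Hessian $L$. Its conservation and that of the mass give
$$\langle Lw,w\rangle=O(\epsilon^2)+o(\sigma^2),\qquad\langle w,\phi\rangle=O(\epsilon+\sigma^2).$$
By (2), $\sigma\lesssim\epsilon$ as long as $\sigma$ is small. By continuity and (F1), the solution and its decomposition are global, and

$$|q(t)-q_*|+\|\eta(t)\|_{H^1}\lesssim\epsilon\qquad(t\ge0). \tag{9}$$

**The nonlinear term.** By (H1)–(H2), $Df(0)=0$, $D^2f(0)=0$ and $|D^3f(u)|\lesssim1+|u|^2$. By Hölder and Sobolev, the maps $D^2f:H^1\to L^2$ and $Df:H^1\to L^{3/2}$ are therefore Lipschitz on bounded sets. Now
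$$J^{-1}Q=\int_0^1\big[Df(\Phi+s\eta)-Df(\phi)\big]\eta\,ds,$$
$$J^{-1}\partial_jQ=\big[Df(\Phi+\eta)-Df(\phi)\big]\partial_j\eta+\int_0^1\big[D^2f(\Phi+s\eta)\partial_j\Phi-D^2f(\phi)\partial_j\phi\big]\eta\,ds .$$
By (9) and $\|\partial_j\Phi-\partial_j\phi\|_6\lesssim\epsilon$, each bracket is $O(\epsilon)$ in $L^{3/2}$. Hence
$$\|Q\|_{W^{1,6/5}}\lesssim\epsilon\|\eta\|_{W^{1,6}} .$$

**The radiation equation.** The linear system for $\theta$, together with (4) and (9), gives

$$|\theta|\lesssim\epsilon\|\eta\|_6+|Z|,\qquad|A|\lesssim\epsilon . \tag{10}$$

Put $h=Q+\mathcal E-\mathcal T_q\theta-F$. Since $P_d\eta=0$ and $P_c\mathcal T_{q_*}=0$,
$$P_dh=-P_dA\eta,\qquad P_ch=P_cQ+(P_c\mathcal E-F)-P_c(\mathcal T_q-\mathcal T_{q_*})\theta .$$
So (8) becomes

$$\dot\eta=\mathcal H\eta+A\eta+F+h,\qquad\|h\|_{W^{1,6/5}}\lesssim\epsilon\big(\|\eta\|_{W^{1,6}}+|Z|\big). \tag{11}$$

**The equation for $Z$.** Let $Z_\kappa$ collect the $z^\mu$ with $\mu\in M$ and $\lambda\cdot\mu=\kappa$. Since $|\mu|\ge2$, (7) gives
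$$\tfrac{d}{dt}z^\mu=D_z(z^\mu)\,Y^z+O(\epsilon|\theta|).$$
By (P2), every monomial in the first term has frequency $\kappa>\omega_*$. By $(\ast)$, it is a component of $Z_\kappa$ or is $O(\epsilon|Z|)$. Replacing $p$ by $p_*$ in the coefficients also costs $O(\epsilon|Z|)$. After this replacement, by (P1), the first term is $i\kappa z^\mu$ plus monomials of degree greater than $|\mu|$. Therefore

$$\dot Z_\kappa=(i\kappa+\mathcal N_\kappa)Z_\kappa+r_\kappa,\qquad|r_\kappa|\lesssim\epsilon(\|\eta\|_6+|Z|). \tag{12}$$

The constant matrix $\mathcal N_\kappa$ is strictly triangular when the monomials are ordered by degree, so it is nilpotent. We need nothing more about the dynamics of $z$.

## 6. The radiated energy controls the internal modes

**Proposition 6.** *For small $\epsilon$,* $\ \|Z\|_{L^2(\mathbb R_+)}+\|\eta\|_{L^2(\mathbb R_+;W^{1,6})}\lesssim\epsilon$.

*Proof.* Fix $T<\infty$ and set $m=\epsilon+\|Z\|_{L^2(0,T)}$.

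**Step 1: Strichartz bound.** Since $\mathcal H\eta=\mathcal H'\eta$, Lemma 5 applies to (11). It also applies to $\partial_j\eta$, with sources $\partial_jF$ and
$$\partial_jh+J(\partial_jV)\eta+(\mathcal H+1)P_d\partial_j\eta .$$
The last two terms are $O(\|\eta\|_6)$ in $L^{6/5}$, which the first application controls. Hence
$$\|\eta\|_{L^2W^{1,6}}\lesssim m+\|h\|_{L^2W^{1,6/5}}\lesssim m+\epsilon\|\eta\|_{L^2W^{1,6}} .$$
The left side is finite by (F1), so the last term can be absorbed. Using also the second estimate of Lemma 5, we get

$$\|\eta\|_{L^2W^{1,6}}\lesssim m,\qquad\|h\|_{L^2W^{1,6/5}}\lesssim\epsilon m,\qquad\|\eta-KF\|_{L^2L^2_-}\lesssim\epsilon+o_\epsilon(1)\,m . \tag{13}$$

Here $o_\epsilon(1)\to0$ as $\epsilon\to0$, uniformly in $T$ and $u_0$.

It remains to show that $m\lesssim\epsilon$. We do so by estimating from both sides the work done by the source,
$$I=\int_0^T\langle KF,LF\rangle\,dt .$$

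**Step 2: upper bound.** Equation (11) gives the energy identity
$$\tfrac12\langle L\eta,\eta\rangle\Big|_0^T=\int_0^T\big(\langle\eta,LF\rangle+\langle L\eta,h\rangle+\langle V\eta,A\eta\rangle\big)\,dt .$$
To justify it, treat the two parts of $L$ separately. The potential part can be differentiated directly, since $\eta\in CH^1\cap C^1H^{-1}$. For the free part, mollify in $x$. The operator $\mathcal H_0+A$ commutes with the mollifier and is skew for the form of $-\Delta+\omega_*$. The other terms of (11) lie in $L^2W^{1,6/5}$, and $\eta\in L^2W^{1,6}$, so the limit can be taken.

By (9), the left side is $O(\epsilon^2)$. By (10) and (13), the last two terms on the right contribute $O(\epsilon m^2)$. Since $\|LF\|_{L^2L^2_+}\lesssim m$, (13) lets us replace $\eta$ by $KF$ in the first term. We obtain

$$I\le C\epsilon m+o_\epsilon(1)\,m^2 . \tag{14}$$

**Step 3: lower bound.** Extend $Z$, $F$ and $r_\kappa$ by zero outside $[0,T]$. By (5) and Plancherel's theorem,
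$$I=\int_{\mathbb R}\Gamma_\tau(\hat F(\tau))\,d\tau .$$
Write $F_{-\kappa}=\bar F_\kappa$. Let $\rho>0$ be so small that the intervals $B_\kappa=(\kappa-\rho,\kappa+\rho)$, $\kappa\in\pm\mathcal K$, are disjoint.

The Fourier transform of (12) is
$$(i\tau-i\kappa-\mathcal N_\kappa)\hat Z_\kappa(\tau)=\hat r_\kappa(\tau)+O(\epsilon^2),$$
where the last term comes from $t=0$ and $t=T$. Since $\mathcal N_\kappa$ is nilpotent, the inverse of this matrix has norm at most $C_\rho|\tau-\kappa|^{-1}$ outside $B_\kappa$. Also $\|r_\kappa\|_{L^2}\lesssim\epsilon m$. Hence

$$\|\hat F_\kappa\|_{L^2(\mathbb R\setminus B_\kappa;\mathcal X^2)}\le C_\rho\,\epsilon m\qquad(\kappa\in\pm\mathcal K). \tag{15}$$

The forms $\Gamma_\tau$ are uniformly bounded, so (15) gives
$$I=\sum_{\kappa\in\pm\mathcal K}\int_{B_\kappa}\Gamma_\tau(\hat F_\kappa(\tau))\,d\tau+O(C_\rho\epsilon m^2).$$
By continuity, replacing $\Gamma_\tau$ by $\Gamma_\kappa$ on $B_\kappa$ costs $o_\rho(1)m^2$, where $o_\rho(1)\to0$ as $\rho\to0$. By (15), extending each integral back to $\mathbb R$ costs $O(C_\rho\epsilon m^2)$. The forms no longer depend on $\tau$, so Plancherel's theorem and (FGR) yield

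$$\begin{aligned}I&\ge2\int_0^T\sum_{\kappa\in\mathcal K}\Gamma_\kappa(F_\kappa(z(t)))\,dt-\big(o_\rho(1)+C_\rho\epsilon\big)m^2\\&\ge2c\|Z\|_{L^2(0,T)}^2-\big(o_\rho(1)+C_\rho\epsilon\big)m^2 .\end{aligned}\tag{16}$$

**Step 4: conclusion.** Combining (14) and (16),
$$m^2\lesssim\epsilon m+\big(o_\rho(1)+C_\rho\epsilon+o_\epsilon(1)\big)m^2 .$$
Choose first $\rho$ and then $\epsilon_0$ small. This gives $m\lesssim\epsilon$, uniformly in $T$. The bound on $\eta$ follows from (13). ∎

## 7. End of the proof of Theorem 1

**The internal modes decay.** We have $Z\in L^2(\mathbb R_+)$, and $\dot Z$ is bounded by (12). So $Z(t)\to0$. Each $z_j$ has a power among the components of $Z$, so $z(t)\to0$.

**The radiation scatters.** Since $g^{-1}\dot g=a_*-A$, equation (11) gives
$$\partial_t(g\eta)=-J\Delta(g\eta)+g(JV\eta+F+h).$$
By Proposition 6, the last term is $O(\epsilon)$ in $L^2(\mathbb R_+;W^{1,6/5})$. By (F2), applied also to the gradient, $e^{tJ\Delta}g\eta$ is Cauchy in $H^1$ as $t\to\infty$. Its limit $u_+$ satisfies $\|u_+\|_{H^1}\lesssim\epsilon$. Free $H^1$ waves tend to zero in $L^4$, so $\|\eta(t)\|_4\to0$.

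**The parameters converge.** The mass and momentum $\Pi(u)=(\|u\|_2^2,\langle J\nabla u,u\rangle)$ are conserved and $\mathbf G$-invariant. The cross terms between $\Phi$ and $\eta$ are $O(\|\eta\|_4)$. Hence
$$\Pi(u_0)=\Pi(\phi_{p(t)})+\Pi(u_+)+o(1).$$
By (H4), $p\mapsto\Pi(\phi_p)=\|\varphi_\omega\|_2^2\,(1,v/2)$ is a diffeomorphism near $p_*$. So $p(t)$ has a limit $p_+$, and $|p_+-p_*|\lesssim\epsilon$ by (9).

It follows that $u(t)-g(t)\phi_{p_+}-e^{-tJ\Delta}u_+\to0$ in $H^1$. Replacing $g(t)$ by $g(t)e^{-ta_{p_+}}$ proves Theorem 1. ∎

## 8. Proof of Proposition 2

Hypothesis (H9) is an inequality for certain Taylor coefficients of (1), written in the normal form coordinates of [CC, Sections 10–11]. We recall its meaning in our notation, with their choice of the $\xi_j$. We need it only when the conserved quantities equal those of $\phi$, which is their case $p^0=p^1$.

The coordinates are $z\in\mathbb C^d$ and $w=P_cw$. They represent $u$ as $g\,U(z,w)$, where $g$ is a translation and a phase, and
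$$U(z,w)=\phi+\sum_j(z_j\xi_j+\bar z_j\bar\xi_j)+w+\text{higher order terms}.$$
The map $U$ is differentiable to any prescribed order between suitable weighted Sobolev spaces. Being in normal form means in particular that, at $w=0$,
$$\dot z=Y^z(z)+O(|z|^{2N+1}),\qquad\dot w=-\sum_{|\lambda\cdot(\mu-\nu)|\ge\omega_*}z^\mu\bar z^\nu G^0_{\mu\nu}+O(|z|^{2N+1}).$$
Here $Y^z=i\lambda z+\cdots$ is a polynomial satisfying (P2), the sum is finite, and $G^0_{\mu\nu}=P_cG^0_{\mu\nu}$. This defines the $G^0_{\mu\nu}$.

Their set $\mathbf M_0$ is our $M$, and their $\mathrm i\sigma_3$ is our $-J$. With $F^0_\kappa=\sum_{\mu\in M,\,\lambda\cdot\mu=\kappa}z^\mu G^0_{\mu0}$, hypothesis (H9) states that

$$\sum_{\kappa\in\mathcal K}\kappa\operatorname{Re}\big((i\mathcal H+\kappa-i0)^{-1}F^0_\kappa,\,-JF^0_\kappa\big)\approx-|Z|^2 . \tag{17}$$

**The coefficients come from a profile.** Let $\Phi$, $a$ and $Y^z$ be the Taylor polynomials of degree $2N$ of $U$, $g^{-1}\dot g$ and $\dot z$ at $w=0$. They satisfy (P1) and (P2) at $p_*$. The chain rule gives $X(U)=g^{-1}\dot g\,U+D_zU\,\dot z+D_wU\,\dot w$, so
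$$\mathcal E=-D_wU(z,0)\sum_{|\lambda\cdot(\mu-\nu)|\ge\omega_*}z^\mu\bar z^\nu G^0_{\mu\nu}+O(|z|^{2N+1}).$$
No multiple of a monomial in this sum is low, so we have a frozen profile. For $\mu\in M$, minimality and $D_wU(0,0)=\mathrm{Id}$ show that the coefficient of $z^\mu$ in $\mathcal E$ is $-G^0_{\mu0}$. Lemma 3 then gives a profile with $F_\kappa=-F^0_\kappa$.

**The quadratic forms agree.** Let $G=P_cG$ and $y=(i\kappa+0-\mathcal H)^{-1}G$. Then $(i\mathcal H+\kappa-i0)^{-1}G=iy$, and
$$Ly=-J\mathcal Hy=-i\kappa Jy+JG .$$
Since $J$ is skew, $\operatorname{Re}(JG,G)=0$. Therefore
$$\Gamma_\kappa(G)=\operatorname{Re}(Ly,G)=-\kappa\operatorname{Re}(iy,-JG).$$
The left side of (17) thus equals $-\sum_\kappa\Gamma_\kappa(F_\kappa)$, and (H9) implies (FGR). ∎

## References

[A] S. Agmon, Spectral properties of Schrödinger operators and scattering theory, *Ann. Scuola Norm. Sup. Pisa* 2 (1975).

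[Ba] D. Bambusi, Asymptotic stability of ground states in some Hamiltonian PDEs with symmetry, *Comm. Math. Phys.* 320 (2013); arXiv:1107.5835.

[Be] M. Beceanu, New estimates for a time-dependent Schrödinger equation, *Duke Math. J.* 159 (2011).

[BP] V. Buslaev, G. Perelman, On the stability of solitary waves for nonlinear Schrödinger equations, *Amer. Math. Soc. Transl.* (2) 164 (1995).

[Ca] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, 2003.

[CC] A. Comech, S. Cuccagna, On asymptotic stability of ground states of some systems of nonlinear Schrödinger equations, *Discrete Contin. Dyn. Syst.* 41 (2021), 1225–1270; arXiv:1801.04079.

[CM] S. Cuccagna, M. Maeda, Revisiting asymptotic stability of solitons of nonlinear Schrödinger equations via refined profile method, arXiv:2111.02681.

[Cu1] S. Cuccagna, The Hamiltonian structure of the nonlinear Schrödinger equation and the asymptotic stability of its ground states, *Comm. Math. Phys.* 305 (2011).

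[Cu2] S. Cuccagna, On asymptotic stability of moving ground states of the nonlinear Schrödinger equation, *Trans. Amer. Math. Soc.* 366 (2014); arXiv:1107.4954.

[GSS] M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry I, *J. Funct. Anal.* 74 (1987).

[JK] A. Jensen, T. Kato, Spectral properties of Schrödinger operators and time-decay of the wave functions, *Duke Math. J.* 46 (1979).

[KSK] A. Komech, H. Spohn, M. Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, *Comm. Partial Differential Equations* 22 (1997).

[KT] M. Keel, T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998).

[Si] I. M. Sigal, Nonlinear wave and Schrödinger equations I, *Comm. Math. Phys.* 153 (1993).

[SW] A. Soffer, M. I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, *Invent. Math.* 136 (1999).

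[W] M. I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, *SIAM J. Math. Anal.* 16 (1985); Lyapunov stability of ground states of nonlinear dispersive evolution equations, *Comm. Pure Appl. Math.* 39 (1986).
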